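\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\O}{\mathfrak{O}}

\title{$p$-Adic asymptotics of nilpotent algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nilpotent algebras, zeta functions, poles, congruences}
\subjclass[2020]{11M41, 17B30, 20E07}

\begin{document}

\begin{abstract}
Reunbrouck proved that the subalgebra zeta function of a graded $p$-adic algebra has a simple pole at $s=0$, with the same residue as in the abelian case. We give a short, elementary proof that needs no grading and covers subalgebras and ideals of every nilpotent algebra at once. The multiplication is deleted one basis vector at a time, and each deletion preserves the number of subalgebras or ideals of large index modulo a high power of $p$. We also give a short proof of Reunbrouck's congruence for residually nilpotent algebras.
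\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Zeta functions of algebras}

Let $\O$ be a compact discrete valuation ring with uniformizer $\pi$ and residue field $\F_q$ of characteristic $p$. An $n$-dimensional $\O$-algebra is a free $\O$-module $A$ of rank $n\geq 1$ with a bilinear product, on which no identities are imposed. Write $a^{\leq}_{q^i}(A)$ and $a^{\lhd}_{q^i}(A)$ for the numbers of subalgebras and of two-sided ideals of index $q^i$. Following Grunewald, Segal, and Smith \cite{gss}, one studies the series
\[
\zeta^*_A(t)=\sum_{i\geq 0}a^*_{q^i}(A)\,t^i,\qquad *\in\{\leq,\lhd\},\quad t=q^{-s}.
\]

\subsection*{Notation}

We put $\N=\{0,1,2,\dots\}$. A \emph{lattice} in a free $\O$-module of finite rank is a submodule of finite index. Congruences modulo powers of $q$ are read in $\Z_p$, and
\[
\binom{\infty}{n-1}_q=\prod_{j=1}^{n-1}\frac{1}{1-q^j}\in\Z_p^\times .
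\]
Let $A^k$ be the span of all products of at least $k$ elements of $A$, bracketed in any way. Then $A$ is \emph{nilpotent of class at most $c$} if $A^{c+1}=0$, and \emph{residually nilpotent} if $\bigcap_kA^k=0$. It is \emph{graded} if $A=\bigoplus_{j\geq1}A_j$ with $A_jA_k\subseteq A_{j+k}$. A graded algebra of finite dimension is nilpotent, because $A^k\subseteq\bigoplus_{j\geq k}A_j$.

\subsection*{Rationality and poles}

If $\O$ has characteristic $0$, then $\zeta_A^*(t)\in\Q(t)$; see \cite{gss}, and \cite[Section 1.1]{voll} for references in the case $\O\neq\Z_p$. This is the only deep result that we quote in our proofs, and we need it only in order to speak of poles. As in \cite{reun}, the \emph{residue} of a simple pole at $t=1$ means the value of $(1-t)\zeta^*_A(t)$ there.

If the product is zero, every lattice is an ideal. The Hermite normal form shows that $\O^n$ has
\[
a_{q^i}(\O^n)=\sum_{e_2+\dots+e_n\leq i}q^{e_2+2e_3+\dots+(n-1)e_n}
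\]
lattices of index $q^i$. Summing over all $(e_2,\dots,e_n)\in\N^{n-1}$ instead only adds multiples of $q^{i+1}$. Hence
\begin{equation}\label{abelian}
a_{q^i}(\O^n)\equiv\binom{\infty}{n-1}_q \bmod q^{i+1}.
\end{equation}

\subsection*{$p$-Asymptotics}

Rossmann predicted that a nilpotent product is invisible at $t=1$.

\begin{conjecture}[{Rossmann \cite[Conjecture IV]{rossmann}}]
For $\O$ of characteristic $0$ and $A$ nilpotent of dimension $n$, the function $(1-t)\zeta_A^*(t)$ takes the value $\binom{\infty}{n-1}_q$ at $t=1$.
\end{conjecture}

Reunbrouck \cite{reun} recast this as a question about the $p$-adic limit of $a^*_{q^i}(A)$. He proved the conjecture for subalgebras of graded algebras, and for subalgebras and ideals in class $2$. Petschick and Reunbrouck \cite{pr} have since applied his methods to subalgebras of all nilpotent algebras.\footnote{Our account of \cite{pr} rests on its abstract and brief excerpts, as the full text was not available to us. That paper also considers ideals and soluble algebras. The contribution we claim is the proof below, not priority for any case of the conjecture.}

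We prove three theorems. The first is from \cite{reun}, and is independent of the other two.

\begin{thmx}\label{thmA}
If $A$ is a finite-dimensional residually nilpotent $\O$-algebra, then $a^{\leq}_{q^i}(A)\equiv a^\lhd_{q^i}(A)\equiv1\bmod q$ for every $i\in\N$.
\end{thmx}

Our main result identifies the $p$-adic limit and gives an explicit rate of convergence. It holds in every characteristic.

\begin{thmx}\label{thmB}
Let $A$ be an $n$-dimensional $\O$-algebra, nilpotent of class at most $c$. For $*\in\{\leq,\lhd\}$ and $m\in\N$,
\[
a^*_{q^i}(A)\equiv\binom{\infty}{n-1}_q\bmod q^{m+1}\qquad\text{whenever } i\geq cmn .
\]
\end{thmx}

\begin{thmx}\label{thmC}
Let $\O$ have characteristic $0$ and let $A$ be an $n$-dimensional nilpotent $\O$-algebra. Then both $\zeta^\leq_A(t)$ and $\zeta_A^\lhd(t)$ have a simple pole at $t=1$, and both residues equal $\binom{\infty}{n-1}_q$.
\end{thmx}

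Theorem \ref{thmC} is the conjecture above. In particular, it contains the graded and class-$2$ theorems of \cite{reun}.

\subsection*{Method and sources}

The proof of the graded theorem in \cite{reun} sorts lattices by homothety class, weight, elementary divisor type and Bruhat cell. It then plays an action by dilations against an action by transvections on the solutions of a system of polynomial congruences. We need none of these tools. Instead of comparing $A$ directly with the abelian algebra, we compare two products that agree on a hyperplane $N$ containing their values. Fix the intersection of a lattice with $N$. If this intersection is large, the two products impose the same condition on the lattice. If it is small, both counts are divisible by a high power of $q$. After $n$ such comparisons the product is zero.

The divisibility comes from translating one generator of the lattice. Additive perturbations of this kind already occur in \cite[Sections 1.2 and 2.3.2]{reun}. Our version is modelled on an argument in group theory, which shows that $|G|$ divides $\#\mathrm{Hom}(\Gamma,G)$ when $G$ is finite and the finitely generated group $\Gamma$ maps onto $\Z$. There, a generator of $\Gamma$ mapping to $1$ has its image multiplied by elements of a centralizer. See Solomon \cite{solomon}, Klyachko and Mkrtchyan \cite{km}, and Gordon and Rodriguez-Villegas \cite{grv}, who also draw consequences for subgroup numbers. The proof of Theorem \ref{thmA} is P.~Hall's enumeration principle \cite{hall}, read modulo $q$.

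\subsection*{Setup of the paper}

The following language treats subalgebras and ideals together. Let $A$ be a free $\O$-module of rank $n\geq1$. A \emph{system} on $A$ is a family $\Omega$ of multilinear maps $\omega\colon A\times\dots\times A\to A$, each with at least one argument. A lattice $\Lambda$ is \emph{closed} if $\omega(\Lambda,\dots,\Lambda)\subseteq\Lambda$ for all $\omega\in\Omega$. Let $a_{q^i}(\Omega)$ be the number of closed lattices of index $q^i$.

For a submodule $U\subseteq A$, let $\Omega U$ be the span of all values $\omega(v_1,\dots,v_r)$ in which at least one $v_l$ lies in $U$. Put $\Omega^0U=U$ and $\Omega^{j+1}U=\Omega(\Omega^jU)$. By multilinearity, $\Omega(\pi U)=\pi\,\Omega U$ and $\Omega(U+U')=\Omega U+\Omega U'$, and
\begin{equation}\label{multilinear}
v_l\equiv v_l'\bmod U\ \text{ for all } l\quad\Longrightarrow\quad \omega(v_1,\dots,v_r)\equiv\omega(v'_1,\dots,v'_r)\bmod\Omega U .
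\end{equation}
We say that $\Omega$ has \emph{class at most $c$} if $\Omega^cA=0$.

An algebra $A$ carries two systems. The first consists of the product alone, and its closed lattices are the subalgebras of finite index. The second consists of all maps $v\mapsto av$ and $v\mapsto va$ with $a\in A$, and its closed lattices are the ideals of finite index. Both satisfy
\begin{equation}\label{powers}
\Omega^jA\subseteq A^{j+1}.
\end{equation}

\section{Residually nilpotent algebras}

In this section $\Omega$ is a system with $\bigcap_j\Omega^jA=0$. Put $\Phi=\pi A+\Omega A$.

\begin{lemma}\label{frattini}
If $\Lambda$ is a closed lattice with $\Lambda+\Phi=A$, then $\Lambda=A$.
\end{lemma}

\begin{proof}
Nakayama's lemma gives $A=\Lambda+\Omega A$. If $A=\Lambda+\Omega^jA$, then \eqref{multilinear} gives $\Omega A\subseteq\Lambda+\Omega^{j+1}A$, and so $A=\Lambda+\Omega^{j+1}A$. Thus $A=\Lambda+\Omega^jA$ for all $j$. The compact sets $\Omega^jA$ decrease to $0$ and $\Lambda$ is open, so $\Omega^jA\subseteq\Lambda$ for large $j$.
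\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{powers}, it suffices to show that $a_{q^i}(\Omega)\equiv1\bmod q$ for all systems as above. We use induction on $i$, the case $i=0$ being trivial.

Let $\mathcal M$ be the set of lattices of index $q$ that contain $\Phi$. Each $M\in\mathcal M$ is closed, and the induction hypothesis applies to the restricted system $\Omega|_M$. If $\Lambda\neq A$ is a closed lattice, then $A/(\Lambda+\Phi)$ is a non-zero $\F_q$-vector space by Lemma \ref{frattini}. Its hyperplanes correspond to the members of $\mathcal M$ containing $\Lambda$, and their number is $1$ modulo $q$. The case $\Lambda=\pi A$ shows that $\#\mathcal M\equiv1\bmod q$. For $i\geq1$, count the pairs $\Lambda\subseteq M$ with $\Lambda$ closed of index $q^i$ in $A$ and $M\in\mathcal M$. This gives
\[
a_{q^i}(\Omega)\equiv\sum_{M\in\mathcal M}a_{q^{i-1}}(\Omega|_M)\equiv\#\mathcal M\equiv1\bmod q .\qedhere
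\]
\end{proof}

\section{Nilpotent algebras}

We prove Theorem \ref{thmB} in the following form.

\begin{theorem}\label{main}
Let $\Omega$ be a system of class at most $c$ on a free $\O$-module $A$ of rank $n$. If $m\in\N$ and $i\geq cmn$, then $a_{q^i}(\Omega)\equiv a_{q^i}(\O^n)\bmod q^{m+1}$.
\end{theorem}

\subsection{Changing the system off a hyperplane}

\begin{lemma}\label{exchange}
Write $A=\O x\oplus N$ with $x\neq0$. Let $\Omega$ and $\Omega'$ be systems of class at most $c$ on $A$, with all values in $N$. Suppose that their members are paired, $\omega\leftrightarrow\omega'$, so that $\omega$ and $\omega'$ agree whenever all arguments lie in $N$. Then
\[
a_{q^i}(\Omega)\equiv a_{q^i}(\Omega')\bmod q^{m+1}\qquad\text{for all } m\in\N \text{ and } i\geq cmn.
\]
\end{lemma}

\begin{proof}
Sort the lattices of index $q^i$ by their intersection $H$ with $N$. Fix such an $H$, and define $e\in\N$ by $q^e\,|N:H|=q^i$. The lattices belonging to $H$ are
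\[
\Lambda_y=H+\O(\pi^ex+y),
\]
one for each class $y\in N/H$. All values of $\Omega$ lie in $N$, so $\Lambda_y$ is closed under $\Omega$ exactly when all values of $\Omega$ on $\Lambda_y$ lie in $H$. Let $Y\subseteq N/H$ be the set of $y$ for which this holds, and define $Y'$ from $\Omega'$ in the same way. It is enough to show that $\#Y\equiv\#Y'\bmod q^{m+1}$.

\smallskip
\noindent\emph{Case 1: $\pi^{cm}N\subseteq H$.} Then $|N:H|\leq q^{cm(n-1)}$, so $e\geq cm$ and $\Lambda_y\subseteq N+\pi^{cm}A$. Each multilinear map $\omega-\omega'$ takes values in $N$ and vanishes when all its arguments lie in $N$. Its values on $\Lambda_y$ therefore lie in $\pi^{cm}N\subseteq H$. Hence $Y=Y'$.

\smallskip
\noindent\emph{Case 2: $\pi^{cm}N\not\subseteq H$.} Consider the submodules $\pi^{(c-j)m}\Omega^jN$ of $N$ for $0\leq j\leq c$. The first is not contained in $H$, and the last is zero. Take the largest $j$ for which the containment fails. Then $j<c$, and $U=\pi^{(c-j-1)m}\Omega^jN$ satisfies
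\[
\pi^mU\not\subseteq H\qquad\text{and}\qquad\Omega U\subseteq H .
\]
Let $y\in Y$ and $u\in U$. Every element of $\Lambda_{y+u}$ is congruent modulo $U$ to an element of $\Lambda_y$. By \eqref{multilinear}, the values of $\Omega$ on $\Lambda_{y+u}$ lie in $H+\Omega U=H$, so $y+u\in Y$. Thus $Y$ is a union of cosets of $(U+H)/H$. This finite $\O$-module is not annihilated by $\pi^m$, so its order is a multiple of $q^{m+1}$. Hence $q^{m+1}$ divides $\#Y$. By symmetry, it also divides $\#Y'$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z_j=\{z\in A\mid\Omega^j(\O z)=0\}$. These submodules form the upper central series
\[
0=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_c=A,\qquad \Omega Z_j\subseteq Z_{j-1}.
\]
Each $A/Z_j$ is torsion-free. So $A$ has a basis $x_1,\dots,x_n$ such that every $Z_j$ occurs among the submodules $V_k=\langle x_{k+1},\dots,x_n\rangle$, $0\leq k\leq n$. As this flag refines the series, $\Omega V_{k-1}\subseteq V_k$ for $1\leq k\leq n$.

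Let $P_k$ be the coordinate projection onto $V_k$, and let $\Omega_k$ be the system of maps
\[
(v_1,\dots,v_r)\longmapsto\omega(P_kv_1,\dots,P_kv_r),\qquad\omega\in\Omega .
\]
Then $\Omega_0=\Omega$, while all maps in $\Omega_n$ are zero. Since $P_kZ_j\subseteq Z_j$, we have $\Omega_kZ_j\subseteq Z_{j-1}$. So every $\Omega_k$ has class at most $c$.

For $1\leq k\leq n$, take $x=x_k$ and $N=\langle x_l\mid l\neq k\rangle$. The values of $\Omega_{k-1}$ and of $\Omega_k$ lie in $\Omega V_{k-1}\subseteq V_k\subseteq N$. The two systems agree on $N$, because $P_{k-1}$ and $P_k$ do. Lemma \ref{exchange} therefore applies at each step, and
\[
a_{q^i}(\Omega)=a_{q^i}(\Omega_0)\equiv a_{q^i}(\Omega_1)\equiv\dots\equiv a_{q^i}(\Omega_n)=a_{q^i}(\O^n)\bmod q^{m+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{powers}, both systems of $A$ have class at most $c$. Combine Theorem \ref{main} with \eqref{abelian}, noting that $i\geq m$.
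\end{proof}

\begin{example}
Take the Lie algebra with basis $x_1,\dots,x_5$ and defining brackets $[x_1,x_2]=x_3$, $[x_1,x_3]=x_4$, $[x_2,x_3]=x_5$, and count subalgebras. The first step deletes the brackets involving $x_1$. What remains is the product of the Heisenberg algebra with the abelian algebra $\O^2$. The second step deletes the last bracket.
\end{example}

\section{Smallest real pole}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $A$ have class at most $c$, and write $(1-t)\zeta_A^*(t)=\sum_{i\geq0}b_it^i$. Then $b_0+\dots+b_i=a^*_{q^i}(A)$. For $i\geq1$, apply Theorem \ref{thmB} to the indices $q^{i-1}$ and $q^i$, with $m=\lfloor(i-1)/(cn)\rfloor$. It shows that $q^{\lceil i/(cn)\rceil}$ divides $b_i$. So the series converges on the disc
\[
D=\bigl\{\tau\in\overline{\Q}_p\bigm| |\tau|_p<|q|_p^{-1/(cn)}\bigr\},
\]
which contains $1$. By Theorem \ref{thmB} again, its sum at $1$ is $\binom{\infty}{n-1}_q$.

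Now write $(1-t)\zeta^*_A(t)=P(t)/Q(t)$ with $P,Q\in\Q[t]$ coprime. The identity $Q(t)\sum b_it^i=P(t)$ may be evaluated at any point of $D$. As $P$ and $Q$ have no common root, $Q$ has no root in $D$. In particular $Q(1)\neq0$, and
\[
\frac{P(1)}{Q(1)}=\binom{\infty}{n-1}_q\neq0 .
\]
This is an equality of rational numbers, so it also holds for $\zeta_A^*(t)$ as a complex function.
\end{proof}

\begin{remark}
The proof also separates the pole at $t=1$ from the others. Suppose that a pole $t_0\neq1$ is a root of $1-q^at^b$, with $a\geq 0$ and $b\geq1$; all poles have this form, see \cite{dusautoy} and the introduction of \cite{reun}. The minimal polynomial of $t_0$ divides $Q$, and its roots in $\overline{\Q}_p$ have absolute value $|q|_p^{-a/b}$. They lie outside $D$, so $a/b\geq1/(cn)$.
\end{remark}

\begin{remark}
An associative algebra $\mathcal E\subseteq\mathrm{End}_\O(A)$ with $\mathcal E^c=0$ is itself a system of class at most $c$. So Theorems \ref{thmB} and \ref{thmC} hold, with the same proofs, for $\mathcal E$-invariant lattices; for rationality see \cite[Section 1.1]{voll}. This is the submodule version of Rossmann's conjecture \cite[Section 8.3]{rossmann}.
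\end{remark}

\begin{remark}
In \cite{reun}, a pole at $t=1$ for every residually nilpotent algebra is inferred from the congruence of Theorem \ref{thmA}. We assert this pole only for nilpotent algebras, since the congruence by itself does not force it. Indeed, the coefficients of
\[
\frac1{1-t}-\frac{q}{1-t^q}+\frac{q}{1-qt}
\]
are positive integers congruent to $1$ modulo $q$, yet this function is regular at $t=1$.
\end{remark}

\end{document}
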